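# How Many Visits Determine a Smooth Stochastic Process? Functional Snippets and Higher-Order Stochastic Differential Equations

Claude

*Autonomous unpublished manuscript*

## Abstract

In accelerated longitudinal studies each subject is seen a few times within a short window, yet the object of interest is the distribution of entire trajectories. Stochastic differential equations have been proposed to bridge this gap, but the equations used so far are of first order and do not describe smooth trajectories such as growth curves. We determine how many visits are needed when the process solves a nonlinear, time-inhomogeneous equation of arbitrary order $p\ge2$ and its derivatives are never observed. The answer is exactly $p$. With $p$ randomly timed noisy measurements per subject in an arbitrarily short window, the drift, the diffusion coefficient, the error distribution and the full non-Gaussian path distribution are identified. With $p-1$ measurements the drift and the path distribution are not. In particular, two visits suffice for second-order dynamics, although no subject then reveals an acceleration. For sufficiently smooth models and ordinary smooth errors, we recover the path distribution in Wasserstein distance at the rate $n^{-1/2+\epsilon}$, for any $\epsilon>0$, without knowing the design density or the error distribution. The same rate holds for individual forecasts. Below the threshold no polynomial rate is attainable, even locally and with Gaussian tails.

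## 1 Introduction

Functional data analysis treats a longitudinal sample as a collection of independent smooth random curves. When each curve is measured only a few times, pooling across subjects yields the mean and covariance functions (Yao et al., 2005). Many questions, such as the probability that a child's growth curve will ever fall below a reference curve, depend on the entire distribution of the process. Without structural assumptions, sparse data do not determine this distribution (Zhu and Wang, 2022).

The difficulty is greatest for functional snippets, where all visits of a subject fall in a window much shorter than the study domain. Even the covariance is then observable only near the diagonal. It has been completed under assumptions of low rank and analyticity, linear predictability, basis or parametric structure, and conditional independence (Descary and Panaretos, 2019; Delaigle et al., 2021; Lin et al., 2021; Lin and Wang, 2022; Waghmare and Panaretos, 2022). These methods concern second moments. Delaigle and Hall (2016) instead approximate the curves by Markov chains.

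Zhou and Müller (2023) proposed to learn a stochastic differential equation (SDE) from the snippets and to run it forward. Their theory covers Gaussian processes on a fixed time grid. Related results for sparse data are available for SDEs with linear drift (Mohammadi et al., 2024) and for Gauss–Markov processes (Aue et al., 2026). In all of these models the current value of the curve is the Markov state, so that two children of equal height have the same future regardless of how fast they are growing. Moreover, a first-order equation with nonvanishing noise has nowhere differentiable paths. Without noise its paths cannot cross, as in the quantile dynamics of Dawson and Müller (2018). Indeed, the diffusion coefficient of Zhou and Müller (2023) vanishes whenever the covariance is continuously differentiable across the diagonal.

Smooth random curves call for equations of higher order, where noise enters through a derivative. Such integrated diffusions have been studied extensively for paths observed at many consecutive times (Gloter, 2000; Gloter and Gobet, 2008; Pokern et al., 2009; Brückner et al., 2020). Gu et al. (2024) treat hidden velocities from cross-sectional data, assuming that the unknown part of the drift is a gradient. A direct approach to an equation of order $p$ needs $p$ adjacent measurements to approximate the state and one more to see how it changes. To our knowledge, it has not been established how many visits are actually required, or how accurately the path distribution can then be estimated.

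We show that the additional measurement is unnecessary. The polynomial through $p$ nearby measurements approximates the state with a small error. The drift and the diffusion coefficient enter the *distribution* of this approximation with different weights, and varying the visit times separates them. For $p=2$ the difference between these weights is familiar as a source of bias: it underlies the factor $2/3$ in the quadratic variation of local means (Gloter, 2000). Here it is the source of identification.

This paper makes four contributions. First, we prove that $p$ visits identify an equation of order $p\ge2$, with no assumption of Gaussianity, stationarity, ellipticity or smooth coefficients. Second, we prove a stability inequality and deduce nearly parametric rates for the coefficients and the path distribution. Third, we extend these rates to individual forecasts and to equations of unknown order. Fourth, we show that the threshold is sharp, both for identification and for polynomial rates of convergence.

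Section 2 introduces the model and the identity on which the results rest. Section 3 defines the estimator, Section 4 states the theory, and Section 5 discusses its scope. The Supplementary Material contains the proofs and a result for vector-valued processes.

## 2 Learning Path Distributions via Higher-Order Stochastic Differential Equations

### 2.1 Higher-order equations and functional snippets

Fix $p\ge2$. Let $X$ be a real process on $[0,1]$ with $p-1$ continuous derivatives, and write
$$Z_t=(X_t,X_t',\dots,X_t^{(p-1)}),\qquad V_t=X_t^{(p-1)}.$$
An SDE of order $p$ is
$$dV_t=b(t,Z_t)\,dt+\sigma(t,Z_t)\,dB_t, \tag{1}$$
where $B$ is a Brownian motion independent of $Z_0$. We put $a=\sigma^2$. Examples include integrated Brownian motion, continuous-time autoregressions and nonlinear Langevin equations. The case $\sigma=0$ is an ordinary differential equation with random initial conditions. For identification we only need
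$$dV_t=\beta_t\,dt+\gamma_t\,dB_t,\qquad E\int_0^1(|\beta_t|+\gamma_t^2)\,dt<\infty, \tag{2}$$
with progressively measurable $\beta$ and $\gamma$, so that $Z$ need not be Markov.

Each of $n$ independent subjects has $N$ visits. If $N\ge p$, we retain $p$ of them, for instance at random. The data are then i.i.d. copies $(T_i,Y_i)$ of $(T,Y)$, where $T=(T^1,\dots,T^p)$ holds the ordered visit times and
$$Y^j=X_{T^j}+e^j,\qquad j=1,\dots,p.$$
The errors $e^j$ are i.i.d. with unknown characteristic function $\psi$ and may vanish. The visit times, the errors and the process are independent. Our positive results only impose design conditions on
$$\mathcal S_\delta=\{\tau:0<\tau_1<\dots<\tau_p<1,\ \tau_p-\tau_1<\delta\},$$
where $\delta>0$ is arbitrarily small.

Vectors $z,k\in\mathbb R^p$ are indexed from $0$ to $p-1$, and their last coordinates are denoted by $v$ and $k_v$. We write $\langle z\rangle=(1+|z|^2)^{1/2}$.

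### 2.2 Recovering the coefficients from $p$ time points

Fix $t<1$, nodes $0\le\omega_1<\dots<\omega_p$ and a small $\lambda>0$. Interpolate $X$ at the times $t+\lambda\omega_j$ by a polynomial of degree at most $p-1$. Let $D=D(t,\lambda,\omega)\in\mathbb R^p$ consist of the derivatives of orders $0,\dots,p-1$ of this polynomial at $t$. The distribution of $D$ depends only on a $p$-point distribution of $X$.

Let $U=\sum_jw_j\omega_j$, where $w$ is uniform on the probability simplex, and let $U'$ be an independent copy. Define
$$m_1(\omega)=E(U),\qquad m_2(\omega)=E\{\min(U,U')\}.$$
The basic identity is the expansion, as $\lambda\downarrow0$,
$$E(e^{ik\cdot D})=E(e^{ik\cdot Z_t})+\lambda\Big\{ik_v\,m_1(\omega)E(\beta_te^{ik\cdot Z_t})-\tfrac12k_v^2\,m_2(\omega)E(\gamma_t^2e^{ik\cdot Z_t})\Big\}+o(\lambda). \tag{3}$$
Shifting all nodes by one adds one to both $m_1$ and $m_2$. The original and shifted nodes thus give two linear equations for the drift and diffusion terms, with determinant
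$$m_1(m_2+1)-m_2(m_1+1)=m_1-m_2=\tfrac12E|U-U'|. \tag{4}$$
This is positive precisely when $p\ge2$. For example, $\omega=(0,1)$ and $\omega=(1,2)$ give $(m_1,m_2)=(1/2,1/3)$ and $(3/2,4/3)$. For $p=1$ the determinant vanishes, in agreement with the fact that first-order equations require two visits.

## 3 Estimation

### 3.1 The model class

Let $\rho_t$ denote the density of $Z_t$, and let $\theta=(b,\sigma,\rho_0,\psi)$. For an integer $s$ and constants $M\ge1$ and $\nu\ge0$, let $\Theta=\Theta(p,s,M,\nu)$ consist of all $\theta$ that satisfy the following conditions.

**(A1)** The functions $b$ and $\sigma$ are $s$ times continuously differentiable in $(t,z)$. For $|\alpha|\le s$ we have $|\partial^\alpha\sigma|\le M$ and $|\partial^\alpha b|\le M\langle z\rangle$, and $|\partial^\alpha b|\le M$ if $\partial^\alpha$ contains a $z$-derivative. Either $\sigma\ge1/M$ everywhere or $\sigma\equiv0$.

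**(A2)** The density $\rho_0$ is $s$ times continuously differentiable, with $|\partial^\alpha\rho_0(z)|\le M\langle z\rangle^{-s}$ for $|\alpha|\le s$.

**(A3)** The errors are symmetric, $E|e^1|^s\le M$, and $\psi(u)\ge M^{-1}\langle u\rangle^{-\nu}$.

Condition (A1) allows linear drifts. Condition (A2) imposes no lower bound on the density. Condition (A3) covers error-free data and ordinary smooth errors such as Laplace errors.

### 3.2 Fitting the equation and simulating sample paths

The conditional characteristic function of $Y$ given $T=\tau$ is
$$F_\theta(\tau,\xi)=\Phi_\theta(\tau,\xi)\prod_{j=1}^p\psi(\xi_j),\qquad \Phi_\theta(\tau,\xi)=E_\theta\exp\Big(i\sum_{j=1}^p\xi_jX_{\tau_j}\Big).$$
Let $R=n^\eta$ for a small $\eta>0$. Let $\Theta_n\subset\Theta$ be a smallest set such that every $\theta\in\Theta$ is within $1/n$ of some member of $\Theta_n$. Here all four components are compared uniformly over $t\in[0,1]$, $z\in[-R,R]^p$ and $|u|\le R$. Define
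$$\hat\theta\in\mathop{\rm argmin}_{\vartheta\in\Theta_n}\ \sum_{l=1}^n\int_{[-R,R]^p}\big|e^{i\xi\cdot Y_l}-F_\vartheta(T_l,\xi)\big|^2d\xi. \tag{5}$$
The criterion is a kernel score in the sense of Gneiting and Raftery (2007). It does not involve the design density.

> **Algorithm 1: Estimating sample paths**
>
> **Input:** snippets $\{(T_i,Y_i)\}_{i=1}^n$, the class $\Theta$ and the exponent $\eta$.
>
> **Output:** a path from the estimated distribution.
>
> 1. Compute $\hat\theta=(\hat b,\hat\sigma,\hat\rho_0,\hat\psi)$ from (5).
> 2. Draw an initial state from $\hat\rho_0$.
> 3. Solve (1) on $[0,1]$ with coefficients $\hat b$ and $\hat\sigma$.

## 4 Theoretical Results

We begin with identification, which rests on the expansion of Section 2.2.

**Lemma 1.** *Under (2), for almost every $t$ the expansion (3) holds for all $k$ and $\omega$. It holds for every $t<1$ if $\beta_t$ and $\gamma_t^2$ are continuous in $L^1$.*

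The design only has to allow nearby visits.

**(B1)** Every nonempty open subset of $\mathcal S_\delta$ contains $T$ with positive probability.

**Theorem 1.** *Let $p\ge2$. Assume (2) and (B1), and suppose that the errors are symmetric and $\psi$ has no zeros. Then the distribution of $(T,Y)$ determines the error distribution, the distribution of $Z_t$ for every $t$, and*
$$E(\beta_t\mid Z_t=z),\qquad E(\gamma_t^2\mid Z_t=z)$$
*for almost every $t$ and almost every $z$ under the distribution of $Z_t$. If $X$ solves an equation (1) whose solutions are unique in law, then the distribution of $(T,Y)$ determines the distribution of the entire path among all such models.*

Without the Markov property, the two identified functions are the coefficients of the Markovian projection of $Z$ (Brunick and Shreve, 2013). They therefore keep their meaning when (1) is misspecified.

Rates of convergence require a quantitative version of (B1).

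**(B2)** On $\mathcal S_\delta$, the distribution of $T$ is bounded below by the measure with density $M^{-1}\min(\tau_1,\tau_2-\tau_1,\dots,\tau_p-\tau_{p-1},1-\tau_p)^\nu$.

This holds with $\nu=1$ and a suitable $M$ in the usual snippet design, where a window of length $2\delta<1$ is placed uniformly in $[0,1]$ and visits are uniform within it. For $\theta,\theta'\in\Theta$ define
$$\Delta_R^2(\theta,\theta')=E\int_{[-R,R]^p}|F_\theta(T,\xi)-F_{\theta'}(T,\xi)|^2d\xi,$$
$$\Gamma(\theta,\theta')=\sup_{t,z}\big(|\rho-\rho'|+|b\rho-b'\rho'|+|a\rho-a'\rho'|\big).$$
Here and below, primes on model quantities refer to $\theta'$. The first discrepancy is the one controlled by (5). The next two lemmas pass from it to the second, and from the second to path distributions.

Throughout, "$s$ large" means that $s$ exceeds a number depending only on $p$, $\nu$ and the exponents named in the statement. Constants $C$ may also depend on $s$, $M$ and $\delta$.

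**Lemma 2.** *Assume (B2). There is a number $A=A(p,\nu)$ such that, for every $K$ and for $s$ large,*
$$\Gamma(\theta,\theta')\le C\{R^A\Delta_R(\theta,\theta')+R^{-K}\}\qquad\text{for all }\theta,\theta'\in\Theta,\ R\ge1.$$

The essential point is that $A$ does not depend on $K$. Let $\mathcal L_\theta(\cdot)$ denote distributions under $\theta$, and let $d_W$ be the 1-Wasserstein distance induced by the supremum norm on paths.

**Lemma 3.** *For every $\epsilon\in(0,1)$ and for $s$ large,*
$$d_W\{\mathcal L_\theta(Z),\mathcal L_{\theta'}(Z)\}\le C\,\Gamma(\theta,\theta')^{1-\epsilon}\qquad\text{for all }\theta,\theta'\in\Theta.$$

**Theorem 2.** *Let $p\ge2$ and assume (B2). For every $\epsilon\in(0,1/2)$ there is $\eta=\eta(p,\nu,\epsilon)>0$ such that, for $s$ large,*
$$\sup_{\theta\in\Theta}E_\theta\,d_W\{\mathcal L_{\hat\theta}(Z),\mathcal L_\theta(Z)\}\le Cn^{-1/2+\epsilon},$$
$$\sup_{\theta\in\Theta}E_\theta\sup_{t,z}\frac{\rho_t(z)}{\langle z\rangle}\big(|\hat b-b|+|\hat\sigma-\sigma|\big)(t,z)\le Cn^{-1/2+\epsilon}.$$

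The first bound covers the joint distribution of the curve and its $p-1$ derivatives on the whole domain. For large $M$, no estimator improves on $n^{-1/2}$, even from complete error-free paths. To see this, take $b=0$, $\sigma=1$ and a standard Gaussian $Z_0$, and shift the mean of $X_0$ by $n^{-1/2}$. The path distribution moves by $n^{-1/2}$, while the Kullback–Leibler divergence between the two samples is $1/2$.

Growth monitoring requires conditional distributions for a new subject. Let $d_W^*$ be the Wasserstein distance for the supremum distance truncated at one. Conditional distributions are defined arbitrarily where the conditioning variable has density zero.

**Corollary 1.** *In the setting of Theorem 2, let $O$ be one of the following observations on a new subject:*

1. *the value $X_{t_0}$;*
2. *a fixed number of measurements at times in $[0,t_0]$, with independent errors that have a known density $f$ satisfying $\int|f(x+u)-f(x)|\,dx\le M|u|$.*

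*Then, with the expectation taken over the training sample and $O$,*
$$\sup_{\theta\in\Theta}E_\theta\,d_W^*\{\mathcal L_{\hat\theta}(Z_{[t_0,1]}\mid O),\mathcal L_\theta(Z_{[t_0,1]}\mid O)\}\le Cn^{-1/2+\epsilon}.$$

The order need not be known. Suppose that, for each $q=2,\dots,N$, a selection of $q$ visits satisfies (B2) with $q$ in place of $p$. Add the corresponding $N-1$ criteria (5). Minimize the sum over the union of the nets of the classes $\{\theta\in\Theta(p,s,M,\nu):\sigma\ge1/M\}$, $2\le p\le N$, and let $\hat p$ be the order of the minimizer $\hat\theta$.

**Corollary 2.** *For every $\epsilon\in(0,1/2)$, with $\eta$ small and $s$ large depending on $(N,\nu,\epsilon)$, uniformly over these classes,*
$$P_\theta(\hat p\ne p)+E_\theta\,d_W\{\mathcal L_{\hat\theta}(X),\mathcal L_\theta(X)\}\le Cn^{-1/2+\epsilon}.$$

We now show that $p$ visits are necessary, even if they are error-free and may be placed anywhere in the domain.

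**Theorem 3.** *Let $p\ge2$. For every $s\ge1$ and all sufficiently large $M$ there are $\theta_+,\theta_-\in\Theta$, with $\sigma\equiv1$ and no measurement error, such that*
$$\mathcal L_{\theta_+}(X_{\tau_1},\dots,X_{\tau_{p-1}})=\mathcal L_{\theta_-}(X_{\tau_1},\dots,X_{\tau_{p-1}})\qquad\text{for all }\tau\in[0,1]^{p-1},$$
*whereas at every $t\in[0,1]$ both the drifts $b_\pm(t,\cdot)$ and the distributions of $Z_t$ differ.*

These two models are specially constructed and have polynomial tails. The obstruction to estimation depends on neither feature.

**Theorem 4.** *Let $p\ge2$ and $\sigma\equiv1$. Let $b$ and $\rho_0>0$ satisfy (A1) and (A2) for every $s$, with $M$ depending on $s$. Suppose that $|\partial^\alpha\rho_0|\le C_\alpha\langle z\rangle^{C_\alpha}\rho_0$ for all $\alpha$, as holds for Gaussian densities. Fix any $s$ and $c_0\in(0,1)$. Let $\mathcal N$ consist of the models obtained by replacing $\rho_0$ with a density $(1+w)\rho_0$, where $w$ and its derivatives up to order $s$ are bounded by $c_0$. Suppose that all $N$ visits are used and that either*

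1. *for some $\delta_0>0$, almost surely fewer than $p$ visits fall in $[0,\delta_0]$; or*
2. *the errors are Gaussian with positive variance.*

*Then for every $\epsilon>0$, with the infimum taken over all estimators,*
$$n^\epsilon\inf_{\hat{\mathcal L}}\sup_{\theta\in\mathcal N}E_\theta\,d_W\{\hat{\mathcal L},\mathcal L_\theta(X)\}\longrightarrow\infty.$$

The first case includes every design with $N<p$. It also includes designs with any number of visits and a fixed minimum spacing. The second case shows that the lower bound on $\psi$ in (A3) cannot be dropped from Theorem 2, although Theorem 1 covers Gaussian errors.

## 5 Discussion

For a real-valued process driven by an equation of order $p\ge2$, the number of visits needed to learn the path distribution is $p$. The length of follow-up affects only the constants. Second-order dynamics, which allow smooth paths that cross and whose future depends on their velocity, therefore need no more visits than first-order dynamics. For study design, Theorems 2 and 4 indicate that some subjects should have $p$ closely spaced visits.

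The saving of one visit does not extend to all dimensions. Section S.3 shows that $p+1$ visits identify vector-valued equations, and that $p$ visits do not when the dimension exceeds $p$. Dimensions between $2$ and $p$ remain open.

We have not determined the exact minimax exponent for a fixed smoothness $s$. The estimator (5) establishes what is statistically possible, but its net is too large for exhaustive search, and we report no numerical experiments. Finally, Theorem 4 leaves open whether models with light tails can be identified from fewer than $p$ visits at a slower than polynomial rate.

---

# SUPPLEMENTARY MATERIAL

## S.1 Auxiliary Results

We use the following standard facts (Krylov, 1980, Chapter 2). Suppose that the coefficients of an SDE are Lipschitz in the state, grow at most linearly, and have polynomially bounded continuous derivatives in the state and in a parameter. Then the solution is differentiable in $L^q$ with respect to its initial value and the parameter, and the derivatives solve the differentiated equations. The moments of the solution and of these derivatives, including their suprema over time, are polynomially bounded in the initial value. If all state derivatives of the coefficients are bounded, the moments of the derivatives in the initial value are uniformly bounded.

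Put $Z^*=\sup_t\langle Z_t\rangle$ and $\Omega=\prod_{j=1}^p[2j-1,2j]$.

**Lemma 4.** *Fix an integer $J$. For $s$ large, the following hold uniformly over $\Theta$.*

*(i) $E(Z^*)^J\le C$, and $|\partial_{t,z}^\alpha\rho_t(z)|\le C\langle z\rangle^{-J}$ for $|\alpha|\le J$. The same bounds hold for $b\rho$ and $a\rho$.*

*(ii) If (1) is started from the density $g_0\propto\langle z\rangle^{-p-2}$, the state has a jointly continuous density $g_t(z)\ge C^{-1}\langle z\rangle^{-p-2}$.*

*(iii) Let $\omega\in\Omega$, $\mu\ge0$ and $t+2p\mu^2\le1$. The derivatives up to order $J$ of $E\exp\{ik\cdot D(t,\mu^2,\omega)\}$ in $\mu$ are bounded by $C\langle k\rangle^J$, where $D=Z_t$ at $\mu=0$. Those of $F_\theta(t+\mu^2\omega,\xi)$ in $(\mu,\xi)$ are bounded by $C\langle\xi\rangle^J$.*

*Proof.* The moment bound follows from (A1) and (A2). The forward equation of $Z$ is
$$\partial_tu=-\sum_{j\le p-2}z_{j+1}\partial_{z_j}u+(\partial_va-b)\partial_vu+\tfrac12a\,\partial_v^2u+cu,\qquad c=\tfrac12\partial_v^2a-\partial_vb.$$
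The function $c$ and the required number of its derivatives are bounded. For $u_0\in\{\rho_0,g_0\}$, the Feynman–Kac formula gives the classical solution
$$u_t(z)=E\Big[u_0(\tilde Z_t)\exp\Big\{\int_0^tc(t-r,\tilde Z_r)\,dr\Big\}\Big].$$
Here $\tilde Z$ starts at $z$, and its generator at time $r$ consists of the derivative terms on the right side of the forward equation at time $t-r$. By linear growth and Itô's formula, $E\langle\tilde Z_t\rangle^q\le C_q\langle z\rangle^q$ for every real $q$.

Differentiating under the expectation and applying Cauchy–Schwarz shows that the $z$-derivatives of $u_t$ are $O(\langle z\rangle^{-s})$ when $u_0=\rho_0$, and $O(\langle z\rangle^{-p-2})$ when $u_0=g_0$. Time derivatives are read off from the equation, each at the cost of two $z$-derivatives and a factor $\langle z\rangle$.

Let $P_{r,t}$ be the transition operator of $Z$, and let $f$ be smooth with compact support. The backward equation and integration by parts show that $\int u_rP_{r,t}f\,dz$ is constant in $r$. Hence $u_t$ is the density of the state, which proves (i). Jensen's inequality gives $g_t(z)\ge C^{-1}(E\langle\tilde Z_t\rangle)^{-p-2}$, which proves (ii).

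For (iii), put $Z^\mu_r=Z_{t+\mu^2r}$ for $0\le r\le2p$. By Brownian scaling, $Z^\mu$ has the law of the solution started at $Z_t$ with the full drift multiplied by $\mu^2$, the diffusion coefficient multiplied by $\mu$, and the time argument $t+\mu^2r$. These coefficients are smooth in $\mu$, including at zero. Realized with a common Brownian motion, $Z^\mu$ therefore has $J$ derivatives in $\mu$ with bounded $J$th moments. Together with the moment bound in (A3), this gives the claim for $F_\theta$. Integration by parts in the representation (S.1) below gives
$$D_j=X_t^{(j)}-\mu^{2(p-1-j)}\int_0^{2p}\kappa_j'(r)(V^\mu_r-V_t)\,dr,$$
where $\kappa_j'$ is bounded uniformly over $\Omega$. This gives the claim for $D$. ∎

**Lemma 5.** *Let $Q\subset\mathbb R^d$ be convex with diameter at most $Lh$, and let $Q'\subset Q$ be a cube of side $h$. For $f\in C^J(Q)$ and $|\alpha|<J$,*
$$h^{|\alpha|}\sup_Q|\partial^\alpha f|\le C_{d,J,L}\Big(h^{-d/2}\|f\|_{L^2(Q')}+h^J\max_{|\alpha'|=J}\sup_Q|\partial^{\alpha'}f|\Big).$$

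*Proof.* Rescale to $h=1$. For polynomials of degree less than $J$, the bound holds by equivalence of norms. Apply it to a Taylor polynomial of $f$, and bound the remainder and its derivatives by the last term. ∎

**Lemma 6.** *Let $Z$ and $Z'$ solve (1) on $[t_0,1]$ under $\theta,\theta'\in\Theta$, with the same Brownian motion and integrable initial values. Put $S=\sup_t(|b-b'|+|\sigma-\sigma'|)(t,Z_t)$. Then*
$$E\sup_{t\ge t_0}|Z_t-Z_t'|\le C\{E|Z_{t_0}-Z'_{t_0}|+E(S)\}.$$

*Proof.* Along the two paths, the coefficients differ by at most $S+C|Z_t-Z_t'|$. Let $x=E\sup_{[r,r+h]}|Z-Z'|$, which is finite. For $h\le1$, the Burkholder–Davis–Gundy inequality gives
$$x\le E|Z_r-Z_r'|+Ch^{1/2}\{E(S)+x\}.$$
Choose $h$ with $Ch^{1/2}\le1/2$ and iterate over consecutive intervals. ∎

## S.2 Proofs

### S.2.1 Proof of Lemma 1

Taylor's formula and integration by parts give
$$X_{t+x}=\sum_{j=0}^{p-1}X_t^{(j)}\frac{x^j}{j!}+\int_t^{t+x}\frac{(t+x-u)^{p-1}}{(p-1)!}\,dV_u.$$
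Let $\kappa_j(r)$ be the $j$th derivative at zero of the polynomial that interpolates $x\mapsto(x-r)_+^{p-1}/(p-1)!$ at $\omega_1,\dots,\omega_p$. It is Lipschitz on $[0,\infty)$ and vanishes for $r\ge\omega_p$. Since interpolation reproduces polynomials of degree at most $p-1$,
$$D_j=X_t^{(j)}+\lambda^{p-1-j}\int_t^{t+\lambda\omega_p}\kappa_j\Big(\frac{u-t}{\lambda}\Big)dV_u. \tag{S.1}$$
By the Hermite–Genocchi formula, the $(p-1)$th derivative of the interpolant of a function $f$ equals $Ef^{(p-1)}(U)$. Thus $\kappa(r):=\kappa_{p-1}(r)=P(U>r)$, and
$$\int_0^\infty\kappa(r)\,dr=m_1(\omega),\qquad\int_0^\infty\kappa^2(r)\,dr=m_2(\omega).$$
In particular, $D_{p-1}$ is a weighted local mean of $V$, of the kind studied by Gloter and Gobet (2008).

Put $\zeta(r)=\sum_jk_j\lambda^{p-1-j}\kappa_j(r)=k_v\kappa(r)+O(\lambda)$ and
$$\phi_u=k\cdot Z_t+\int_t^u\zeta\{(x-t)/\lambda\}\,dV_x.$$
Then $k\cdot D=\phi_{t+\lambda\omega_p}$. Apply Itô's formula to $e^{i\phi}$. The stochastic integral is a martingale by (2), so
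$$\frac{E(e^{ik\cdot D})-E(e^{ik\cdot Z_t})}{\lambda}=\int_0^{\omega_p}E\Big[\big\{i\zeta(r)\beta_{t+\lambda r}-\tfrac12\zeta^2(r)\gamma^2_{t+\lambda r}\big\}e^{i\phi_{t+\lambda r}}\Big]dr.$$
Almost every $t$ is a Lebesgue point of the integrable $L^1(P)$-valued functions $\beta$ and $\gamma^2$, and every $t$ is one if they are continuous. At such a point, replacing $(\beta_{t+\lambda r},\gamma^2_{t+\lambda r})$ by $(\beta_t,\gamma_t^2)$ changes the right side by $o(1)$. Also, $\sup_{r\le\omega_p}|\phi_{t+\lambda r}-k\cdot Z_t|\to0$ in probability. Dominated convergence gives (3). ∎

### S.2.2 Proof of Theorem 1

The conditional characteristic function $F(\tau,\xi)$ is continuous in $\tau$. By (B1), the distribution of $(T,Y)$ determines it on the closure of $\mathcal S_\delta$. At $\tau=(t,\dots,t)$ and $\xi=(u,-u,0,\dots,0)$ it equals $\psi(u)^2$; this is the repeated-measurement device of Delaigle et al. (2008). The function $\psi$ is real, continuous and has no zeros, so it is positive and hence determined. Dividing by $\prod_j\psi(\xi_j)$ yields the $p$-point distributions of $X$ on the closure of $\mathcal S_\delta$.

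These determine $E(e^{ik\cdot D})$ for all small $\lambda$. Since $D\to Z_t$, the distribution of $Z_t$ is determined for $t<1$, and by continuity for $t=1$. By (3) and (4), the quantities $E(\beta_te^{ik\cdot Z_t})$ and $E(\gamma_t^2e^{ik\cdot Z_t})$ are determined for almost every $t$ whenever $k_v\ne0$. By continuity in $k$, they are determined for all $k$. Uniqueness of Fourier transforms of finite signed measures gives the two conditional expectations.

Now let two solutions of equations (1) produce the same distribution of $(T,Y)$. Their initial distributions agree, and $(b,a)=(b',a')$ along the paths of the second solution, $dt\times dP$ almost everywhere. The second solution therefore solves the martingale problem of the first, and uniqueness in law completes the proof. ∎

### S.2.3 Proof of Lemma 2

Since $\Gamma\le C$ by Lemma 4, we may assume that $R$ exceeds a constant. Fix a large integer $J$ and write $\Delta=\Delta_R(\theta,\theta')$. Call a quantity *small* if it is bounded by
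$$CR^A(\Delta+R^{-J/A})$$
for some $A$ that depends only on $p$ and $\nu$. Smallness is preserved under sums and under multiplication by powers of $R$ that depend only on $p$ and $\nu$. It suffices to show that $\Gamma$ is small, since we can then take $J\ge A(A+K)$.

Suppose that $8ph^2<\delta$, $0\le t\le1-9ph^2$, $\mu\in[h,2h]$ and $\omega\in\Omega$. Then $t+\mu^2\omega\in\mathcal S_\delta$, and all the gaps in (B2) are at least $h^2$. Hence, for every $f\ge0$,
$$\int_\Omega f(t+\mu^2\omega)\,d\omega\le Mh^{-2p-2\nu}Ef(T). \tag{S.2}$$

*Step 1: removing the measurement errors.* Take $h=R^{-2}$, $|u|\le R/2$ and $\xi^0=(u,-u,0,\dots,0)$. Apply Lemma 5 to $(\mu,\xi)\mapsto(F_\theta-F_{\theta'})(\mu^2\omega,\xi)$, with
$$Q=[0,2h]\times(\xi^0+[0,h]^p),\qquad Q'=[h,2h]\times(\xi^0+[0,h]^p).$$
The value at $(0,\xi^0)$ is $\psi(u)^2-\psi'(u)^2$. By Lemma 4(iii), the remainder term is at most $C(hR)^J=CR^{-J}$. Squaring, integrating over $\omega\in\Omega$ and using (S.2) shows that $|\psi(u)^2-\psi'(u)^2|$ is small. By (A3), $\sup_{|u|\le R/2}|\psi(u)-\psi'(u)|$ is small.

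Write $\Psi(\xi)=\prod_j\psi(\xi_j)$. Then
$$(\Phi_\theta-\Phi_{\theta'})\Psi=F_\theta-F_{\theta'}-\Phi_{\theta'}(\Psi-\Psi'),$$
and $\Psi\ge C^{-1}R^{-p\nu}$ on $[-R/2,R/2]^p$. Therefore
$$\Big\{E\int_{[-R/2,R/2]^p}|\Phi_\theta-\Phi_{\theta'}|^2(T,\xi)\,d\xi\Big\}^{1/2}\quad\text{is small.} \tag{S.3}$$

*Step 2: separating drift and diffusion.* Now take $h=(R/2)^{-1/(2p)}$, and fix $t\in[0,1-9ph^2]$. For $\omega\in\Omega$ and $|k|\le h^{-1/2}$, put
$$H(\mu;\omega,k)=(E_\theta-E_{\theta'})\exp\{ik\cdot D(t,\mu^2,\omega)\}.$$
For $\mu\in[h,2h]$, the vector $D$ is obtained from $(X_{t+\mu^2\omega_j})_j$ by a matrix $L$ with $\|L\|\le Ch^{-2(p-1)}$. The inverse of $L$ evaluates a polynomial from its derivatives at $t$, so $\|L^{-1}\|\le C$. With $\xi=L^{\mathsf T}k$ we thus have
$$H=(\Phi_\theta-\Phi_{\theta'})(t+\mu^2\omega,\xi),\qquad|\xi|\le Ch^{-2p+3/2}\le R/2,\qquad dk\le C\,d\xi.$$
By (S.2) and (S.3), the $L^2$ norm of $H$ over $\mu\in[h,2h]$, $\omega\in\Omega$ and $|k|\le h^{-1/2}$ is small.

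Apply Lemma 5 in $\mu$, with $Q=[0,2h]$ and $Q'=[h,2h]$. The remainder term is at most $Ch^J\langle k\rangle^J\le Ch^{J/2}$. Hence $H$ and $\partial_\mu^2H$, evaluated at $\mu=0$, have small $L^2$ norms in $(\omega,k)$.

Put $u_0=\rho-\rho'$, $u_1=b\rho-b'\rho'$ and $u_2=a\rho-a'\rho'$, and let $\tilde u_j(k)=\int e^{ik\cdot z}u_j(t,z)\,dz$. Lemma 1 applies at every $t<1$. With $\lambda=\mu^2$ it gives
$$H(0;\omega,k)=\tilde u_0(k),\qquad\partial_\mu^2H(0;\omega,k)=2ik_vm_1(\omega)\tilde u_1(k)-k_v^2m_2(\omega)\tilde u_2(k).$$
The functions $m_1$ and $m_2$ are continuous, and they are linearly independent on $\Omega$ by (4). Their Gram matrix in $L^2(\Omega)$ is therefore positive definite, and
$$\|k_v^{\,j}\tilde u_j\|_{L^2(|k|\le h^{-1/2})}\quad\text{is small for }j=0,1,2. \tag{S.4}$$

*Step 3: inversion.* By Lemma 4(i), $|\tilde u_j(k)|\le C\langle k\rangle^{-J}$. Using (S.4) and Cauchy–Schwarz on $|k|\le h^{-1/2}$, and this decay outside, we find that $\|k_v^{\,j}\tilde u_j\|_{L^1(\mathbb R^p)}$ is small. By Fourier inversion, $\sup_z|\partial_v^ju_j(t,z)|$ is small.

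For $|v|\ge R$, both $u_j$ and $\partial_vu_j$ are at most $CR^{-J}$. Integrating $j$ times in $v$ from $-R$ shows that $\sup_z|u_j(t,z)|$ is small, uniformly over $t\le1-9ph^2$.

For the remaining times, apply Lemma 5 to $t\mapsto u_j(t,z)$, with $Q=[1-(9p+1)h^2,1]$ and $Q'$ its initial subinterval of length $h^2$. The remainder term is at most $Ch^{2J}$ by Lemma 4(i). Thus $\Gamma$ is small. ∎

### S.2.4 Proof of Lemma 3

Write $\Gamma=\Gamma(\theta,\theta')$. We have $|b-b'|\rho\le|b\rho-b'\rho'|+|b'||\rho-\rho'|$, and likewise for $a$. Condition (A1) also gives $|\sigma-\sigma'|\le M|a-a'|$. Hence
$$(|b-b'|+|\sigma-\sigma'|)(t,z)\le C\langle z\rangle\min\{1,\Gamma/\rho_t(z)\}. \tag{S.5}$$
It remains to show that a path rarely visits regions where its own density is small. With $g_t$ from Lemma 4(ii), put $\Lambda=\sup_tg_t(Z_t)/\rho_t(Z_t)$. We claim that
$$P_\theta(\Lambda>x)\le1/x. \tag{S.6}$$

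Let $P^g$ be the law of the solution with coefficients $b,\sigma$ started from $g_0$. For times $t_1<\dots<t_r$, let $E_j$ be the event that $t_j$ is the last of them at which $\rho_t(Z_t)<g_t(Z_t)/x$. This event depends only on the path from $t_j$ onward. The laws $P_\theta$ and $P^g$ have the same transition kernels, so conditioning on $Z_{t_j}$ gives $P_\theta(E_j)\le P^g(E_j)/x$. The events $E_j$ are disjoint, so their union has $P_\theta$-probability at most $1/x$. Letting the times increase to the dyadic rationals and using continuity proves (S.6).

By (S.5) and Lemma 4(ii), the variable $S$ of Lemma 6 satisfies $S\le C(Z^*)^{p+3}\min(1,\Gamma\Lambda)$. For $q=1/(1-\epsilon)$, (S.6) gives
$$E\min(1,\Gamma\Lambda)^q\le\int_0^1qx^{q-1}\frac{\Gamma}{x}\,dx=\Gamma/\epsilon.$$
Hölder's inequality and Lemma 4(i) now yield the first of the bounds
$$E(S)\le C\Gamma^{1-\epsilon},\qquad\sup_t\int\langle z\rangle|\rho_t-\rho_t'|\,dz\le C\Gamma^{1-\epsilon}. \tag{S.7}$$
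The second follows from $|\rho_t-\rho_t'|\le\Gamma^{1-\epsilon}(C\langle z\rangle^{-J})^\epsilon$ with $J\epsilon>p+1$.

Under a maximal coupling of the initial states, $E|Z_0-Z_0'|\le\int|z||\rho_0-\rho_0'|\,dz$. Lemma 6 and (S.7) complete the proof. ∎

### S.2.5 Proof of Theorem 2

*Size and accuracy of the net.* On a unit cube in $\mathbb R^d$, a ball of radius $L$ in $C^s$ has $x$-entropy at most $C(L/x)^{d/s}$ in the supremum norm (Kolmogorov and Tikhomirov, 1961). Split $[-R,R]^p$ into $O(R^p)$ cubes of side at most one, on each of which we may take $L=CR$. For $s\ge(p+1)(1+1/\eta)$ this gives
$$\log|\Theta_n|\le CR^p(Rn)^{(p+1)/s}\le CR^{p+1}.$$

Let $\theta^\circ\in\Theta_n$ approximate $\theta$. For this pair, $S\le2/n+CZ^*1(Z^*>R)$. Apply Lemma 4(i) with $J$ sufficiently large in terms of $\eta$ and $p$. Then $E(S)\le C/n$ and $\int|z||\rho_0-\rho_0^\circ|\,dz\le CR^{p+1}/n$. By Lemma 6, the two path distributions are within $CR^{p+1}/n$ in $d_W$. Hence $|F_\theta-F_{\theta^\circ}|\le CR^{p+2}/n$ for $\xi\in[-R,R]^p$, and
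$$\Delta_R^2(\theta,\theta^\circ)\le CR^{3p+4}/n^2.$$

*Least squares over the net.* Let $\|\cdot\|$ be the norm of $L^2([-R,R]^p)$, put $G=(2R)^p$, and define
$$\ell_\vartheta=\|e^{i\xi\cdot Y}-F_\vartheta(T,\xi)\|^2-\|e^{i\xi\cdot Y}-F_\theta(T,\xi)\|^2.$$
With $\Delta_\vartheta=\Delta_R(\theta,\vartheta)$, we have
$$|\ell_\vartheta|\le4G,\qquad E\ell_\vartheta=\Delta_\vartheta^2,\qquad E\ell_\vartheta^2\le16G\Delta_\vartheta^2.$$
Take $x=1/(32G)$. The inequality $e^{-y}\le1-y+y^2$ for $|y|\le1$ gives $Ee^{-x\ell_\vartheta}\le e^{-x\Delta_\vartheta^2/2}$. Let $\bar\ell_\vartheta$ be the sample mean of $\ell_\vartheta$. By independence and Jensen's inequality,
$$E\max_{\vartheta\in\Theta_n}\big(\Delta_\vartheta^2/2-\bar\ell_\vartheta\big)\le\frac{\log|\Theta_n|}{nx}.$$
Since $\bar\ell_{\hat\theta}\le\bar\ell_{\theta^\circ}$, it follows that
$$E\Delta_R^2(\theta,\hat\theta)\le2\Delta_R^2(\theta,\theta^\circ)+\frac{64G\log|\Theta_n|}{n}\le\frac{CR^{3p+4}}{n}.$$

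*Conclusion.* Choose $\eta$ with $\eta\{A+(3p+4)/2\}\le\epsilon/2$, then $K\ge1/(2\eta)$, and then $s$ large. Lemma 2 gives
$$E\,\Gamma(\theta,\hat\theta)\le Cn^{-(1-\epsilon)/2}.$$
The bound for the coefficients follows from (S.5). By Jensen's inequality,
$$E\,\Gamma(\theta,\hat\theta)^{1-\epsilon}\le Cn^{-(1-\epsilon)^2/2}\le Cn^{-1/2+\epsilon}, \tag{S.8}$$
and Lemma 3 gives the bound for the path distribution. ∎

### S.2.6 Proof of Corollary 1

By (S.8), it suffices to bound the average over $O$ by $C\Gamma(\theta,\theta')^{1-\epsilon}$ for fixed $\theta,\theta'$. We use the elementary fact that if two joint distributions are at $L^1$ distance $x$, then their conditional distributions given the first coordinate are at average $L^1$ distance at most $2x$.

In the first case, the forecast is a mixture, over the conditional distribution of $Z_{t_0}$ given $X_{t_0}$, of the laws of solutions started at $Z_{t_0}$. By Lemma 6, changing the coefficients while keeping the mixing distribution costs at most $CE(S)$ on average. Changing the mixing distribution costs at most $2\|\rho_{t_0}-\rho'_{t_0}\|_1$ on average. Both terms are bounded in (S.7).

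In the second case, couple $(Z,Z')$ as in the proof of Lemma 3 and put $x=E\sup_t|Z_t-Z_t'|$. Generate $O$ from $Z$ and $O'$ from $Z'$. The condition on $f$ implies that the distributions of $(O,Z,Z')$ and $(O',Z,Z')$ are at $L^1$ distance at most $Cx$. On average over $o$, the distribution of $Z$ given $O=o$ is within $x$ of that of $Z'$ given $O=o$. The latter is within $2Cx$ of the distribution of $Z'$ given $O'=o$. ∎

### S.2.7 Proof of Corollary 2

Let $\Delta_R^2$ now be the sum of the $N-1$ squared discrepancies. The least squares argument of Section S.2.5, in the direct sum of the $L^2$ spaces, gives $E\Delta_R^2(\theta,\hat\theta)\le CR^{3N+4}/n$. Lemma 2 applies to any two models of the same order.

Suppose that $\theta$ has order $p$ and $\theta'$ has a larger order. The second model satisfies (2) at order $p$ with $\beta=X^{(p)}$ and $\gamma=0$, and the proof of Lemma 4(iii) applies to it. Steps 1 and 2 of Section S.2.3, at $t=0$, show that $k_v^2E_\theta\{a(0,Z_0)e^{ik\cdot Z_0}\}$ is small in $L^2(|k|\le1)$. The expectation has modulus at least $M^{-2}-C|k|$, so this norm is bounded away from zero. Thus $1\le C(R^A\Delta_R+R^{-K})$.

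The indicator of $\hat p\ne p$ therefore obeys the same bound as $\Gamma$ does when $\hat p=p$. Since all the distances $d_W$ involved are bounded, the proof ends as in Section S.2.5. ∎

### S.2.8 Proof of Theorem 3

We first perturb a characteristic function away from all observable directions. This is the classical way to construct counterexamples to the Cramér–Wold theorem for restricted sets of projections (see Bélisle et al., 1997). We then reverse time to transfer the perturbation to the drift.

*Unobservable directions.* Put $\varphi(t)=(1,t,\dots,t^{p-1}/(p-1)!)$, and let $k=\sum_{j<p}\xi_j\varphi(\tau_j)$ with $\tau_j\in[0,1]$. The polynomial $q(t)=\prod_{j<p}(t-\tau_j)$ satisfies
$$\sum_{l=0}^{p-1}k_lq^{(l)}(0)=\sum_{j<p}\xi_jq(\tau_j)=0.$$
Here $q^{(p-1)}(0)=(p-1)!$, and the other derivatives are bounded in terms of $p$. Hence there is a constant $C_p$ such that no such $k$ lies in the nonempty open cone
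$$\mathcal C=\{k:|k_v|>C_p|(k_0,\dots,k_{p-2})|\}.$$

Let $f\propto\langle z\rangle^{-r}$ be a density, with $r=s+p+1$. Choose a nonzero real Schwartz function $\chi$ whose Fourier transform is supported in $\mathcal C$, scaled so that $|\chi|\le f/2$. Since $0\notin\mathcal C$, the functions $f^\pm=f\pm\chi$ are densities. Let $\zeta^\pm$ have these densities, independently of $B$, and put
$$W_t^\pm=\varphi(t)\cdot\zeta^\pm+\int_0^t\frac{(t-u)^{p-1}}{(p-1)!}\,dB_u.$$
Each $(p-1)$-point characteristic function of $W^\pm$ is a common Gaussian factor times the Fourier transform of $f^\pm$ at a point outside $\mathcal C$. So $W^+$ and $W^-$ have the same $(p-1)$-point distributions, as do $X_t^\pm=W_{1-t}^\pm$.

*The densities.* The state of $W^\pm$ at time $t$ is an invertible linear image of $\zeta^\pm$ plus an independent Gaussian vector. The linear map, its inverse and the Gaussian covariance are bounded on $[0,1]$. The inequality $\langle x+y\rangle\le\sqrt2\langle x\rangle\langle y\rangle$ shows that the state densities $f_t^\pm$ satisfy
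$$f_t^\pm(z)\ge C^{-1}\langle z\rangle^{-r},\qquad|\partial_t^j\partial_z^\alpha f_t^\pm(z)|\le C_{j,\alpha}\langle z\rangle^{-r-|\alpha|} \tag{S.9}$$
for $j=0$. The bounds for $j>0$ follow because $\partial_t$ acts on $f_t^\pm$ as $-\sum_{l\le p-2}z_{l+1}\partial_{z_l}+\frac12\partial_v^2$, and this operator preserves them. The difference $f_t^+-f_t^-$ is a Schwartz function. It is nonzero because Gaussian characteristic functions have no zeros.

*The reversed equations.* Consider a diffusion on $[0,1]$ with Lipschitz drift $h$, constant noise matrix $\Sigma$ and smooth positive densities $f_t$. Its time reversal is a diffusion with the same noise matrix and drift $-h+\Sigma\Sigma^{\mathsf T}\nabla\log f_{1-t}$ (Haussmann and Pardoux, 1986).

The state densities $\rho_t^\pm$ of $X^\pm$ are obtained from $f_{1-t}^\pm$ by changing the signs of the odd-indexed coordinates. Hence $X^\pm$ solves (1) with $\sigma=1$ and $b_\pm=\partial_v\log\rho_t^\pm$. By (S.9), conditions (A1) and (A2) hold for large $M$.

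We have $\rho_t^+\ne\rho_t^-$ for every $t$. If $b_+(t,\cdot)=b_-(t,\cdot)$, then $\rho_t^+/\rho_t^-$ does not depend on $v$. This ratio tends to one as $|v|\to\infty$, so it equals one everywhere, a contradiction. ∎

### S.2.9 Proof of Theorem 4

Expectations refer to the model with initial density $\rho_0$. We first show that, for every integer $K$ and all $\ell\ge1$,
$$E\big|E(e^{i\ell V_0}\mid T,Y)\big|^2\le C_K\ell^{-2K}. \tag{S.10}$$

Condition on $T$. In the first case, assume without loss of generality that $\delta_0<1$. Take a polynomial of degree $p-1$ with leading coefficient $1/(p-1)!$, whose roots lie in $[0,1]$ and include all visits in $[0,\delta_0]$. Let $q$ be its product with a fixed smooth function that equals one near zero and vanishes on $[\delta_0,1]$. In the second case, take $q(t)=t^{p-1}/(p-1)!$. In both cases $q^{(p-1)}(0)=1$, and the derivatives of $q$ are bounded uniformly in $T$.

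Replace $X$ by $X+uq$ and, in the second case, each error $e^j$ by $e^j-uq(T^j)$. This leaves $Y$ unchanged and adds $u$ to $V_0$. Write $\mathbf q=(q,\dots,q^{(p-1)})$ and
$$h_u(t)=b\{t,Z_t-u\mathbf q(t)\}-b(t,Z_t)+uq^{(p)}(t).$$
By Girsanov's theorem, the likelihood ratio of the shifted model is
$$L_u=\frac{\rho_0\{Z_0-u\mathbf q(0)\}}{\rho_0(Z_0)}\exp\Big(\int_0^1h_u\,dB-\frac12\int_0^1h_u^2\,dt\Big),$$
multiplied in the second case by the Gaussian likelihood ratio of the shifted errors. For bounded $\phi$,
$$E\{\phi(Y)e^{i\ell V_0}L_u\}=e^{i\ell u}E\{\phi(Y)e^{i\ell V_0}\}.$$

For $|u|\le1$, the process $h_u$ and its $u$-derivatives are bounded. The $u$-derivatives of the exponential factors therefore have bounded moments, uniformly given $Z_0$. As $\rho_0$ is a Schwartz function, we may differentiate $K$ times under the expectation. The condition on $\partial^\alpha\rho_0/\rho_0$ shows that $\partial_u^KL_u|_{u=0}$ is bounded in $L^2$, uniformly in $T$. Hence
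$$\ell^K|E\{\phi(Y)e^{i\ell V_0}\}|\le C_K\|\phi(Y)\|_2,$$
which gives (S.10).

Now put $c_\ell=E\sin(\ell V_0)$ and $w(z)=\ell^{-s-1}\{\sin(\ell v)-c_\ell\}$. For large $\ell$ this defines a model in $\mathcal N$. By (S.10), its chi-square divergence from the original model is at most $C_K\ell^{-2K}$ per subject. With $\ell=n^{1/K}$, the total variation distance between the distributions of the two samples tends to zero.

To separate the path distributions, use $D=D(0,\lambda,\omega)$ with a fixed $\omega\in\Omega$ and $\lambda=c_1\ell^{-2}$. By (S.1), $\ell E|D_{p-1}-V_0|\le1/8$ when $c_1$ is small. The functional $\sin(\ell D_{p-1})$ of $X$ has Lipschitz constant at most $C\ell^{2p-1}$. By the Riemann–Lebesgue lemma, its expectations under the two models differ by
$$\ell^{-s-1}E[\sin(\ell D_{p-1})\{\sin(\ell V_0)-c_\ell\}]\ge\ell^{-s-1}\{1/2-1/8-o(1)\}.$$
The two path distributions are therefore at distance at least $C^{-1}\ell^{-s-2p}$.

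For any estimator, the sum of the two risks is at least this distance times one minus the total variation distance between the samples. The minimax risk is thus at least $C^{-1}n^{-(s+2p)/K}$ for large $n$. Since $K$ is arbitrary, the theorem follows. ∎

## S.3 Vector-Valued Processes

Let $X$ take values in $\mathbb R^d$ and satisfy (2), with a vector $\beta_t$ and a matrix $\gamma_t$. In this section $p=1$ is allowed.

**Theorem 5.** *(i) The $(p+1)$-point distributions of $X$ within windows of length $\delta$ determine the distribution of $Z_t$ and, for almost every $t$, the functions $E(\beta_t\mid Z_t)$ and $E(\gamma_t\gamma_t^{\mathsf T}\mid Z_t)$.*

*(ii) If $d\ge p+1$, there are two equations of order $p$, with smooth bounded drifts, identity diffusion matrix and standard Gaussian initial state, whose path distributions differ but whose $p$-point distributions all agree.*

*Proof.* (i) Let $D$ and $\tilde D$ use the nodes $(1,\dots,p)$ and $(2,\dots,p+1)$. Their last components have kernels $\kappa$ and $\kappa+\pi$, where $\int\pi=1$. For $x\in\mathbb R^d$, apply the proof of Lemma 1 to $k\cdot D+x\cdot(\tilde D_{p-1}-D_{p-1})$. The leading term is $E(e^{ik\cdot Z_t})$. With $\zeta=\kappa k_v+\pi x$, the coefficient of $\lambda$ is
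$$\int_0^\infty E\Big[\big\{i\zeta(r)\cdot\beta_t-\tfrac12|\gamma_t^{\mathsf T}\zeta(r)|^2\big\}e^{ik\cdot Z_t}\Big]dr.$$
This is a polynomial in $x$. Its quadratic part determines $E(\gamma_t\gamma_t^{\mathsf T}e^{ik\cdot Z_t})$, since $\int\pi^2>0$. Its linear part then determines $E(\beta_te^{ik\cdot Z_t})$.

(ii) It suffices to treat $d=p+1$, since further independent coordinates can be appended. Define $c(z)\in\mathbb R^d$ by $c(z)\cdot x=\det(z_0,\dots,z_{p-1},x)$, and let $b_\pm(z)=\pm e^{-|z|^2}c(z)$. The two path distributions differ, because the drifts are continuous and different and $Z_0$ has full support.

For an orthogonal matrix $Q$ acting on each $z_j$, we have $c(Qz)=\det(Q)\,Qc(z)$. Both path distributions are therefore invariant under rotations, and any reflection exchanges them. Any $p$ vectors in $\mathbb R^{p+1}$ are fixed by some reflection. Hence the average over rotations of a bounded function of $p$ vectors is also invariant under reflections. Such a function consequently has the same expectation under both models. ∎

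For $p=1$, part (ii) reduces to the known impossibility of detecting rotation from cross-sectional data (Weinreb et al., 2018).
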